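\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pE}{\tilde{E}}

\title{The exact sum of squares degree of the ordering principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the degree that the sum of squares hierarchy (SOS) needs to prove the ordering principle on $n$ elements. For every $n$, it is exactly $2\lfloor\sqrt n+\frac12\rfloor$. This sharpens Potechin's bounds of $\Omega(n^{1/2-\epsilon})$ and $O(\sqrt n\log n)$. We then answer Potechin's question about the ordering principle on graphs: on every bounded degree expander, the SOS degree is $\Omega((n/\log^2n)^{1/5})$ and $O(n^{1/3})$.
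\end{abstract}

\section{Introduction}
A sum of squares (SOS) proof shows that a system of polynomial equations has no real solution by writing $-1$ as a sum of squares modulo the equations. The main measure of such a proof is its degree. This paper is about the degree needed for the ordering principle, the statement that a total order on $n$ elements has a least element.

The ordering principle is a standard example of a statement whose proofs can be short but cannot be narrow. Krishnamurthy \cite{Kri85} proposed it as a hard example for resolution, and St{\aa}lmarck \cite{Sta96} found resolution proofs of polynomial size. Bonet and Galesi \cite{BG01} showed that a constant width version requires resolution width $\Omega(n)$. Galesi and Lauria \cite{GL10} proved the analogous degree bound for polynomial calculus, using a version of the principle on expander graphs. Dantchev, Martin and Rhodes \cite{DMR09} proved a linear rank bound for the Sherali--Adams hierarchy.

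Potechin \cite{Pot20} discovered that SOS does better. He proved an upper bound of $O(\sqrt n\log n)$ on the degree, and a lower bound of $\Omega(n^{1/2-\epsilon})$ for each fixed $\epsilon>0$. His paper is the closest to ours, and we use its encoding and its candidate pseudo-expectation values. The preprint of Dantchev, Ghani and Martin \cite{DGM20}, which works with a different encoding, also announces an $\Omega(\sqrt n)$ lower bound from a separate manuscript. We have not seen that manuscript, and the later version \cite{DGGM} quotes Potechin's bounds.

This leaves two questions. What is the true degree? And, as asked in \cite{Pot20}, does the principle remain hard for SOS on expanders, where the symmetry of the complete graph is lost?

\subsection{Our Results}
We answer the first question exactly. Throughout,
\[
m(n)=\left\lfloor\sqrt n+\tfrac12\right\rfloor
\]
is the integer nearest to $\sqrt n$. Equivalently, it is the positive integer $m$ with $m(m-1)<n\le m(m+1)$.

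\begin{theorem}\label{thm:main}
For every $n\ge1$, the least degree of an SOS proof of the ordering principle on $n$ elements is exactly $2m(n)$.
\end{theorem}

The main new step is a way of sampling a random ordering in which every comparison is decided by a single bit. This moves the problem to the Boolean cube with no loss in degree.

For the second question, recall that $G$ is an \emph{$\alpha$-expander} if at least $\alpha|S|$ edges leave each set $S$ containing at most half of the vertices.

\begin{theorem}\label{thm:graphs}
Fix $\Delta\ge3$ and $0<\alpha<1$, and let $G$ be a connected graph on $n$ vertices. The least degree of an SOS proof of the ordering principle on $G$ is
\begin{enumerate}
\item $O(n^{1/3})$ if $G$ has maximum degree at most $\Delta$;
\item $\Omega((n/\log^2n)^{1/5})$ if $G$ is an $\alpha$-expander of maximum degree at most $\Delta$;
\item at least $t^{1/45-o(1)}$ if $G$ has treewidth $t$.
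\end{enumerate}
\end{theorem}

We do not determine the exponent for expanders. Parts 2 and 3 contradict a Sherali--Adams upper bound claimed in \cite{DGM20,DGGM}. Remark \ref{rem:conflict} identifies the invalid step in that argument.

Finally, Potechin considered an encoding with $\ell$ Boolean auxiliary variables per element. His degree $d$ lower bound for it assumes $\ell=\Omega(nd)$, and he suggested that $\ell\ge n-2$ should be enough. We confirm this and obtain the right order of growth.

\begin{theorem}\label{thm:boolean}
For all $n\ge2$ and $\ell\ge n-2$, the least degree of an SOS proof of the ordering principle with $\ell$ Boolean auxiliary variables per element is greater than $2\lfloor\sqrt{n/18}\rfloor$ and at most $2m(n)$.
\end{theorem}

\subsection{Outline}
Section \ref{sec:prelim} contains the definitions and two inequalities in one variable. Section \ref{sec:E} recalls the pseudo-expectation values. We prove the upper bound of Theorem \ref{thm:main} in Section \ref{sec:upper} and the lower bound in Sections \ref{sec:overview}--\ref{sec:together}. Section \ref{sec:aux} gives a general way to add auxiliary variables. We apply it to graphs in Section \ref{sec:graphs} and to the Boolean encoding in Appendix \ref{app:boolean}.

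\section{Preliminaries}\label{sec:prelim}
\subsection{SOS Proofs and Pseudo-expectation Values}
\begin{definition}
A \emph{degree $d$ SOS refutation} of real polynomial equations $\{s_i=0\}$ is an identity
\[
-1=\sum_if_is_i+\sum_jg_j^2
\]
in which $\deg f_i+\deg s_i\le d$ and $\deg g_j\le d/2$ for every term. An SOS proof of a principle is a refutation of the equations encoding its negation.
\end{definition}

\begin{definition}
A linear functional $\pE$ on polynomials of degree at most $d$ gives \emph{degree $d$ pseudo-expectation values} for $\{s_i=0\}$ if $\pE[1]=1$, if $\pE[fs_i]=0$ for $\deg f+\deg s_i\le d$, and if $\pE[g^2]\ge0$ for $\deg g\le d/2$.
\end{definition}

Such a functional rules out a degree $d$ refutation, since applying it to one would give $-1\ge0$.

\subsection{Equations for the Ordering Principle}
For distinct $i,j\in[n]$, the variable $x_{ij}$ indicates that $i$ is below $j$. The \emph{order axioms} are
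\[
x_{ij}^2=x_{ij},\qquad x_{ij}+x_{ji}=1,\qquad x_{ij}x_{jk}(1-x_{ik})=0\qquad(i,j,k\text{ distinct}).
\]
Their solutions are the $n!$ \emph{orderings} of $[n]$. We write $E_{U_n}$ for the expectation over a uniformly random ordering. The \emph{rank} of $j$ is
\[
r_j=\sum_{i\ne j}x_{ij}.
\]
In every ordering, the ranks are $0,\dots,n-1$ in some order.

\begin{definition}[\cite{Pot20}]
The \emph{ordering principle equations} are the order axioms together with
\[
r_j=1+z_j^2\qquad(j\in[n]),
\]
where $z_1,\dots,z_n$ are auxiliary variables.
\end{definition}

\begin{definition}[\cite{GL10,Pot20}]
For a graph $G$, the equations for the \emph{ordering principle on $G$} are the order axioms on $V(G)$ together with
\begin{equation}\label{eq:gop}
\prod_{u:\,uv\in E(G)}(1-x_{uv})=0\qquad(v\in V(G)).
\end{equation}
These say that no vertex is a local minimum.
\end{definition}

\subsection{Two Inequalities in One Variable}
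Fix integers $L\ge1$ and $\beta\ge0$. The orthogonal polynomials for the weight $\binom{L+\beta-r}{\beta}$ on $r\in\{0,\dots,L\}$ are the Hahn polynomials
\[
Q_j(r)=\sum_{i=0}^j(-1)^i\binom ji\binom{j+\beta+i}{i}\frac{\binom ri}{\binom Li},\qquad 0\le j\le L.
\]
See \cite[(9.5.1) and (9.5.2)]{KLS10}, with first parameter $0$. The polynomial $Q_j$ has degree $j$, and
\begin{equation}\label{eq:values}
Q_j(0)=1,\qquad Q_j(1)=1-\frac{j(j+\beta+1)}{L}.
\end{equation}
For $\beta=0$, the norms are
\begin{equation}\label{eq:norm}
\sum_{r=0}^LQ_j(r)^2=\frac{L+1}{2j+1}\prod_{i=1}^j\frac{L+1+i}{L+1-i}\ \ge\ \frac{L+1}{2j+1}.
\end{equation}

\begin{lemma}\label{lem:hahn}
Let $1\le m\le L$. The inequality
\[
\sum_{r=0}^L\binom{L+\beta-r}{\beta}(r-1)h(r)^2\ge0
\]
holds for all real polynomials $h$ of degree less than $m$ if and only if $m(m+\beta+1)\le L$.
\end{lemma}
\begin{proof}
Let $p_0,\dots,p_L$ be the orthonormal polynomials for this weight. For $1\le j\le L$, let $J_j$ be the matrix $(\langle rp_i,p_{i'}\rangle)_{0\le i,i'<j}$. We must decide when $J_m-I$ is positive semidefinite.

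Each $J_j$ is positive definite, because a nonzero polynomial of degree less than $L$ cannot vanish at all of $1,\dots,L$. By the three term recurrence, the characteristic polynomial of $J_j$ is a multiple of the orthogonal polynomial of degree $j$. Since $Q_j(0)=1$, this gives
\[
\det(J_j-I)=\det(J_j)\,Q_j(1).
\]
If $m(m+\beta+1)>L$, then $\det(J_m-I)<0$ by \eqref{eq:values}. Otherwise the first $m-1$ leading principal minors of $J_m-I$ are positive and the last is nonnegative. The leading block of size $m-1$ is then positive definite with a nonnegative Schur complement, so $J_m-I$ is positive semidefinite.
\end{proof}

The next lemma is needed only from Section \ref{sec:aux} onwards.

\begin{lemma}\label{lem:onepoint}
Let $D\ge1$ and $2D^2\le L+1$. If $p$ has degree less than $D$ and $p(r)\ge0$ for $r=1,\dots,L$, then $\sum_{r=0}^Lp(r)\ge0$.
\end{lemma}
\begin{proof}
Take $\beta=0$ and write $p=\sum_{j<D}c_jQ_j$. By Cauchy--Schwarz and \eqref{eq:norm},
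\[
p(0)^2=\Big(\sum_{j<D}c_j\Big)^2\le\Big(\sum_{j<D}\frac{2j+1}{L+1}\Big)\sum_{r=0}^Lp(r)^2\le\frac12\sum_{r=0}^Lp(r)^2.
\]
Hence $p(0)^2\le\sum_{r=1}^Lp(r)^2\le\big(\sum_{r=1}^Lp(r)\big)^2$.
\end{proof}

\section{Pseudo-expectation Values for the Ordering Principle}\label{sec:E}
The functional and the lemma in this section are from \cite[Section 3]{Pot20}. We include the short argument for completeness.

\begin{definition}
Choose a uniformly random ordering, and set $z_j=\pm\sqrt{r_j-1}\in\mathbb C$ with independent uniform signs. Define $\pE_n[f]$ to be the expected value of $f(x,z)$.
\end{definition}

Monomials containing an odd power of some $z_j$ have expectation zero, so $\pE_n$ is real on real polynomials. Every sampled point is a complex solution of the ordering principle equations. Thus only the condition on squares needs to be checked.

\begin{lemma}\label{lem:decomp}
Suppose that
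\begin{equation}\label{eq:goal}
E_{U_n}\Big[g(x)^2\prod_{j\in A}(r_j-1)\Big]\ge0
\end{equation}
whenever $A\subseteq[n]$ and $|A|+\deg g\le k$. Then $\pE_n$ gives degree $2k+1$ pseudo-expectation values.
\end{lemma}
\begin{proof}
Let $f(x,z)$ have degree at most $k$. Repeatedly replacing $z_j^2$ by $r_j-1$ turns it into $\sum_Ag_A(x)\prod_{j\in A}z_j$ with $|A|+\deg g_A\le k$. Averaging over the signs gives
\[
\pE_n[f^2]=\sum_AE_{U_n}\Big[g_A^2\prod_{j\in A}(r_j-1)\Big]\ge0.\qedhere
\]
\end{proof}

\section{Degree $2m(n)$ SOS Upper Bound}\label{sec:upper}
As in \cite{Pot20}, the squares in our refutation have the form $(z_jh(r_j))^2$. We choose $h$ optimally, and we derive the resulting identity from the order axioms with only one extra degree.

\subsection{Choosing the Polynomial}
\begin{lemma}\label{lem:h}
For every $n\ge1$, there is a polynomial $h$ of degree less than $m(n)$ with
\[
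\sum_{r=0}^{n-1}(r-1)h(r)^2<0.
\]
\end{lemma}
\begin{proof}
For $n=1$, take $h=1$. For $n\ge2$, the integer $m=m(n)$ satisfies $m\le n-1<m(m+1)$. Apply Lemma \ref{lem:hahn} with $\beta=0$ and $L=n-1$.
\end{proof}

\begin{example}
Take $h(r)=a-r$. For $n=6$, the sum is $9a^2-80a+170$, which is negative at $a=4$. For $n=7$, it is $14(a-5)^2$. This matches $m(6)=2$ and $m(7)=3$.
\end{example}

\subsection{Constructing the SOS Proof}
Let $I_d$ be the space of sums $\sum_if_is_i$ in which each $s_i=0$ is an order axiom and $\deg f_i+\deg s_i\le d$. The next proof uses the monomial basis of Varchenko and Gelfand \cite{VG87}.

\begin{lemma}\label{lem:complete}
If $f(x)$ has degree at most $d$ and vanishes on every ordering, then $f\in I_{d+1}$.
\end{lemma}
\begin{proof}
We work modulo $I_{d+1}$. First replace $x_{ji}$ by $1-x_{ij}$ for all $i<j$. For $i<j<k$, the transitivity axioms for $(i,j,k)$ and $(j,i,k)$ show that $I_3$ contains
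\[
x_{ij}x_{jk}(1-x_{ik})+(1-x_{ij})x_{ik}(1-x_{jk})=x_{ij}x_{jk}+(1-x_{ij})x_{ik}-x_{ik}x_{jk}.
\]
So in any monomial of degree at most $d$, we may make the replacements
\[
x_{ik}^2\ \to\ x_{ik},\qquad x_{ik}x_{jk}\ \to\ x_{ij}x_{jk}+(1-x_{ij})x_{ik}.
\]
Neither raises the degree, and each lowers the sum of the second indices in the monomial. The process therefore stops. It leaves a combination of \emph{reduced} monomials, in which each $k$ occurs at most once as a second index.

There are $\prod_{k=1}^nk=n!$ reduced monomials. Every function on orderings is given by a polynomial, so the same process shows that they span this $n!$-dimensional space of functions. They are therefore linearly independent on orderings, and the reduced form of $f$ is zero.
\end{proof}

\begin{theorem}\label{thm:upper}
The ordering principle equations have an SOS refutation of degree $2m(n)$.
\end{theorem}
\begin{proof}
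Let $m=m(n)$. Take $h$ from Lemma \ref{lem:h}, and let $-\gamma<0$ be the value of the sum there. The polynomial
\[
R=\gamma+\sum_{j=1}^n(r_j-1)h(r_j)^2
\]
has degree at most $2m-1$ and vanishes on every ordering. Hence $R\in I_{2m}$. Dividing the identity
\begin{equation}\label{eq:refutation}
-\gamma=\sum_j\big(z_jh(r_j)\big)^2+\sum_jh(r_j)^2\,(r_j-1-z_j^2)-R
\end{equation}
by $\gamma$ gives a refutation of degree $2m$.
\end{proof}

\section{Lower Bound Overview}\label{sec:overview}
We must prove \eqref{eq:goal}. Like Potechin, we reduce it to an inequality in the rank of one element. To get the exact answer, no step of the reduction may waste any degree. There are four steps.
\begin{enumerate}
\item We split the expectation according to the lowest element $a$ of $A$.
\item We build the ordering outwards from $a$. Then $g$ becomes a polynomial of no larger degree on the Boolean cube, and $r_a$ becomes the Hamming weight.
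\item The integrand can now be negative only at the origin of the cube. This lets us freeze the factors $r_j-1$ for $j\ne a$, and replace $g$ by its average over each Hamming weight. Neither change affects the origin, and neither increases the remaining contribution.
\item What is left is an instance of Lemma \ref{lem:hahn}.
\end{enumerate}

\section{Reducing to a Single Variable}\label{sec:reduce}
In this section and the next two, $N=n-1$. We write $|b|$ for the Hamming weight of a Boolean vector $b$.

\subsection{Building an Ordering from the Inside Out}
The following construction is familiar from shelf shuffling, where each card in turn goes on the top or the bottom of a pile (see \cite{DFH13}).

\begin{definition}
Fix $a\in[n]$. Let $\sigma=(\sigma_1,\dots,\sigma_N)$ list the other elements, and let $b\in\{0,1\}^{[n]\setminus\{a\}}$. The ordering $\pi(\sigma,b)$ is built by starting with $a$ and adding $\sigma_1,\dots,\sigma_N$ in turn. An element $j$ is added as the new minimum if $b_j=1$, and as the new maximum if $b_j=0$.
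\end{definition}

\begin{lemma}\label{lem:fold}
The ordering $\pi(\sigma,b)$ has the following properties.
\begin{enumerate}
\item If $j$ is added after $i$, where possibly $i=a$, then $x_{ji}=b_j$ and $x_{ij}=1-b_j$.
\item We have $r_a=|b|$. If $j=\sigma_t$ and $b_j=0$, then $r_j=t+\sum_{u>t}b_{\sigma_u}$.
\item If $\sigma$ is uniform and $b$ is an independent uniform vector of weight $r$, then $\pi(\sigma,b)$ is uniform among the orderings with $r_a=r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements are immediate from the construction. For the third, the set of elements below $a$ is a uniform set of size $r$. Given this set, $\sigma$ induces independent uniform orders on it and on its complement. The construction reverses the first of these and keeps the second.
\end{proof}

We also use Minsky--Papert symmetrization \cite{MP69}. If $f$ has degree at most $d$ on $\{0,1\}^L$, then its average over the vectors of weight $r$ is a polynomial in $r$ of degree at most $d$. Indeed, a product of $i$ distinct bits has average $\binom ri/\binom Li$. Together with parts 1 and 3 of Lemma \ref{lem:fold}, this gives the following.

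\begin{corollary}\label{cor:poly}
If $f(x)$ has degree at most $d$, then $E_{U_n}[f\mid r_a=r]$ agrees on $\{0,\dots,N\}$ with a polynomial in $r$ of degree at most $d$.
\end{corollary}

\subsection{From the Cube to One Variable}
\begin{theorem}\label{thm:reduce}
Let $a\in[n]$, let $B\subseteq[n]\setminus\{a\}$ have size $\beta$, and let $m\ge1$ satisfy $m(m+\beta+1)\le N-\beta$. Then for every $g(x)$ of degree less than $m$,
\[
E_{U_n}\Big[(r_a-1)\,g^2\prod_{j\in B}x_{aj}(r_j-1)\Big]\ge0.
\]
\end{theorem}
\begin{proof}
Choose $\sigma$ uniformly, choose $r$ uniformly from $\{0,\dots,N\}$, and choose $b$ uniformly of weight $r$. By Lemma \ref{lem:fold}, $\pi(\sigma,b)$ is a uniform ordering. We prove the inequality for each fixed $\sigma$.

With $\sigma$ fixed, $g$ is a polynomial $g(b)$ of degree less than $m$. The product $\prod_{j\in B}x_{aj}$ is the indicator of the subcube $C$ on which $b_j=0$ for all $j\in B$. This subcube has dimension $L=N-\beta$.

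On $C$, put $W(b)=\prod_{j\in B}(r_j-1)$. By part 2 of Lemma \ref{lem:fold}, each factor is nonnegative and is smallest at $b=0$. So $W(b)\ge W(0)\ge0$, and
\[
(|b|-1)\,W(b)\,g(b)^2\ \ge\ (|b|-1)\,W(0)\,g(b)^2\qquad(b\in C).
\]
Indeed, the two sides are equal at $b=0$, and $|b|-1\ge0$ elsewhere.

Let $h(r)$ be the average of $g$ over the vectors of weight $r$ in $C$. This is a polynomial of degree less than $m$. For $0\le r\le L$,
\[
(r-1)\,E\big[g(b)^2\ \big|\ b\in C,\ |b|=r\big]\ \ge\ (r-1)\,h(r)^2.
\]
For $r\ge1$, this follows from Cauchy--Schwarz. For $r=0$, it is an equality because there is only one vector of weight zero.

Finally, a uniform vector of weight $r$ lies in $C$ with probability $\binom{N-r}{\beta}/\binom N\beta$. The expectation for our fixed $\sigma$ is therefore at least
\[
\frac{W(0)}{n\binom N\beta}\sum_{r=0}^L\binom{L+\beta-r}{\beta}(r-1)h(r)^2,
\]
which is nonnegative by Lemma \ref{lem:hahn}.
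\end{proof}

\section{Putting the Pieces Together}\label{sec:together}
\begin{theorem}\label{thm:lower}
If $k\ge0$ and $k(k+1)\le n-1$, then $\pE_n$ gives degree $2k+1$ pseudo-expectation values for the ordering principle equations.
\end{theorem}
\begin{proof}
We verify \eqref{eq:goal}. It is trivial for $A=\emptyset$, so let $|A|=\beta+1\le k$. Exactly one element of $A$ is lowest, so the left side of \eqref{eq:goal} equals
\[
\sum_{a\in A}E_{U_n}\Big[(r_a-1)\,g^2\prod_{j\in A\setminus\{a\}}x_{aj}(r_j-1)\Big].
\]
Put $m=k-\beta\ge1$. Then $\deg g<m$, and
\[
m(m+\beta+1)=(k-\beta)(k+1)\le k(k+1)-\beta\le N-\beta.
\]
By Theorem \ref{thm:reduce}, every term is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=m(n)$. Since $(m-1)m\le n-1$, Theorem \ref{thm:lower} with $k=m-1$ rules out a refutation of degree $2m-1$. Theorem \ref{thm:upper} gives one of degree $2m$.
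\end{proof}

\section{Adding Auxiliary Variables}\label{sec:aux}
We now let each element $c$ carry a random certificate that it is not the minimum. We show that if the moments of these certificates are low degree polynomials in the comparisons, then SOS cannot detect that one certificate is missing. The device of extending moments polynomially to an impossible value goes back to Grigoriev's knapsack lower bound \cite{Gri01}, and is also used in \cite[Appendix A]{Pot20}.

For each $c\in[n]$, let $Y_c$ be a set of Boolean variables, with these sets pairwise disjoint. Write $b^c=(x_{jc})_{j\ne c}$.

\begin{definition}
A \emph{local extension of degree $d$} assigns to each $c\in[n]$ and each \emph{nonzero} $b\in\{0,1\}^{[n]\setminus\{c\}}$ a probability distribution $\mu_{c,b}$ on $\{0,1\}^{Y_c}$. We require that for each $T\subseteq Y_c$ with $|T|\le d$, there is a polynomial $P_{c,T}$ of degree at most $|T|$ such that
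\[
E_{\mu_{c,b}}\Big[\prod_{y\in T}y\Big]=P_{c,T}(b)\qquad\text{for all }b\ne0.
\]
A \emph{local identity} is a polynomial $s(b^c,Y_c)$, for some $c$, such that $s(b,\cdot)$ vanishes on the support of $\mu_{c,b}$ for every $b\ne0$.
\end{definition}

Call $(x,y)$ a \emph{configuration} if $x$ is an ordering and $y$ is Boolean.

\begin{theorem}\label{thm:extension}
Let $k\ge1$ and $18k^2\le n$. Given a local extension of degree $2k$, there is a linear functional $\pE$ on polynomials in $x,y$ of degree at most $2k$ such that $\pE[1]=1$ and
\begin{enumerate}
\item $\pE[f]=0$ if $f$ vanishes on all configurations;
\item $\pE[fs]=0$ if $s$ is a local identity and $\deg f+\deg s\le2k$;
\item $\pE[g^2]\ge0$ if $\deg g\le k$.
\end{enumerate}
\end{theorem}
\begin{proof}
We reduce all polynomials modulo the relations $y^2=y$. Let $E_c$ be the linear operator that, in each monomial, replaces the product $\prod_{y\in T}y$ of the variables from $Y_c$ by $P_{c,T}(b^c)$. These operators commute, are idempotent, and do not raise the degree. Factors with no variable from $Y_c$ can be pulled out of $E_c$. Define
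\[
\pE[f]=E_{U_n}[E_1\cdots E_nf].
\]
Clearly $\pE[1]=1$.

For part 1, expand $f$ in multilinear monomials in $y$. Each coefficient is a polynomial in $x$ that vanishes on all orderings, so $\pE[f]=0$.

For part 2, let $s$ belong to $c$, and let $f_0$ be a monomial in $Y_c$ with $\deg f_0+\deg s\le2k$. Then $E_c[f_0s]=q(b^c)$, where $q$ vanishes at every nonzero Boolean vector. Since $\deg q\le2k<N$, we have $\sum_b(-1)^{|b|}q(b)=0$. Hence $q(0)=0$ as well. Expanding $f$ into monomials now shows that $E_c[fs]$ vanishes on all configurations, so $\pE[fs]=\pE[E_c[fs]]=0$.

For part 3, we use the Efron--Stein decomposition \cite{ES81}. Write $g=\sum_{A\subseteq[n]}g_A$, where
\[
g_A=\prod_{c\in A}(1-E_c)\prod_{c\notin A}E_c\ g.
\]
Each $g_A$ has degree at most $k$. It contains no variable from $Y_c$ when $c\notin A$, and $E_cg_A=0$ when $c\in A$. Moreover $g_A=0$ if $|A|>k$, because $1-E_c$ kills every monomial with no variable from $Y_c$. If $c\in A\setminus A'$, then $E_c[g_Ag_{A'}]=g_{A'}E_cg_A=0$. Therefore
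\[
\pE[g^2]=\sum_{|A|\le k}E_{U_n}[F_A],\qquad\text{where }F_A=\Big(\prod_{c\in A}E_c\Big)g_A^2.
\]
Here $F_A$ is a polynomial in $x$ of degree at most $2k$. On an ordering whose minimum is outside $A$, it is the expectation of $g_A^2$ under the product of the distributions $\mu_{c,b^c}$ for $c\in A$. So it is nonnegative there. This settles $A=\emptyset$.

For $A\ne\emptyset$, we have
\[
E_{U_n}[F_A]=\frac1n\sum_{a\in A}\sum_{r=0}^Np_a(r),\qquad p_a(r)=E_{U_n}\Big[F_A\prod_{j\in A\setminus\{a\}}x_{aj}\ \Big|\ r_a=r\Big].
\]
By Corollary \ref{cor:poly}, $p_a$ is a polynomial of degree less than $3k$. If $a$ is the lowest element of $A$ and $r_a\ge1$, then the minimum is outside $A$. Thus $p_a(r)\ge0$ for $r=1,\dots,N$. Lemma \ref{lem:onepoint} with $D=3k$ and $L=N$ gives $\sum_{r=0}^Np_a(r)\ge0$.
\end{proof}

\section{The Ordering Principle on Graphs}\label{sec:graphs}
\subsection{$O(n^{1/3})$ Degree SOS Upper Bound}
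The refutation combines sampling with a descending walk. This is the balance used in the local search algorithms of Aldous \cite{Ald83} and Aaronson \cite{Aar06}.

\begin{proof}[Proof of part 1 of Theorem \ref{thm:graphs}]
Let $k=\lceil n^{1/3}\rceil$ and $s=\lceil2(n+1)/(k+1)\rceil-1$, so that $1\le s\le n$. Take $h$ from Lemma \ref{lem:h} with $s$ in place of $n$. For a set $S$ of $s$ vertices and $v\in S$, let $r_v^S=\sum_{u\in S\setminus\{v\}}x_{uv}$. Define
\[
q_v=\sum_{S\ni v,\ |S|=s}h(r_v^S)^2,\qquad F=\sum_v(r_v-k)\,q_v.
\]
The polynomial $F$ is invariant under all permutations of the vertices, so it is constant on orderings. We claim that this constant is negative.

Condition a uniform ordering on the order it induces on $S$. Each $u\notin S$ is then below $v$ with probability $(r_v^S+1)/(s+1)$. With $\lambda=\frac{n+1}{s+1}\le\frac{k+1}2$, the conditional expectation of $r_v-k$ is
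\[
\lambda(r_v^S+1)-(k+1)\ \le\ \lambda(r_v^S-1).
\]
Since $r_v^S$ is uniform on $\{0,\dots,s-1\}$, we get $E_{U_n}[(r_v-k)h(r_v^S)^2]<0$. So $F=-\gamma$ on all orderings, for some $\gamma>0$.

Now consider the following decision tree for each vertex $v$. Start at $v_0=v$. At $v_i$, read the variables $x_{uv_i}$ for the neighbors $u$ in a fixed order, and let $v_{i+1}$ be the first $u$ with $x_{uv_i}=1$. The walk \emph{fails} if there is none, and \emph{succeeds} after $k$ moves. Represent each leaf by the product $C$ of the at most $k\Delta$ literals on its branch. On each ordering, one of these products is $1$ and the others are $0$.

For a failing leaf, $C$ is a multiple of one of the polynomials \eqref{eq:gop}. For a successful leaf, every ordering with $C=1$ has $v_1,\dots,v_k$ distinct and below $v$. Thus, on all orderings,
\[
-\gamma=\sum_v\ \sum_{C\text{ failing}}C\,(r_v-k)\,q_v+\sum_v\ \sum_{C\text{ successful}}\ \sum_{u\notin\{v_0,\dots,v_k\}}(Cx_{uv})^2q_v.
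\]
Every term has degree at most $2k\Delta+2m(s)$, and the second sum is a sum of squares. Applying Lemma \ref{lem:complete} to the difference of the two sides gives a refutation of degree $2k\Delta+2m(s)+1=O(n^{1/3})$.
\end{proof}

\subsection{Hiding a Path Among Decoys}
For the lower bound, we would like each element $c$ to point to a random element below it. The relevant probabilities $x_{jc}/r_c$ are not low degree polynomials. We avoid this by sending a long path to \emph{every} element below $c$. One of these paths starts at $c$, but a low degree polynomial cannot tell which one.

Let $N\ge32$ be a power of two, and let $k=\lfloor\sqrt{(N+1)/18}\rfloor$. We use the Bene\v{s} network \cite[Section 3.2]{Lei92}. This is a directed acyclic graph with $N$ inputs, $N$ outputs and $O(N\log N)$ nodes. The outputs have out-degree $0$, the other nodes have out-degree $2$, and every bijection from inputs to outputs is realized by node-disjoint paths. Fix one such system of paths for each bijection.

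\begin{definition}
Let $\Gamma$ consist of $2k+1$ disjoint Bene\v{s} networks, called \emph{stages}, with an arc from the $i$th output of each stage to the $i$th input of the next. The inputs of $\Gamma$ are those of the first stage, and its outputs are those of the last. The first input is the \emph{source}.

The directed graph $H_N$ contains a copy $\Gamma_c$ of $\Gamma$ for each $c\in[N+1]$. The outputs of $\Gamma_c$ are labeled by $[N+1]\setminus\{c\}$, and there is an arc from output $j$ of $\Gamma_c$ to the source of $\Gamma_j$.
\end{definition}

The graph $H_N$ has $O(N^{5/2}\log N)$ nodes and arcs, and every node has out-degree $1$ or $2$. Let $Y_c$ contain a variable $y_w$ for each node $w$ of $\Gamma_c$ other than the source. For a source $w$, set $y_w=1$. Call $w$ \emph{active} if $y_w=1$.

For $b\ne0$, define $\mu_{c,b}$ as follows. Choose independent uniform bijections for the stages of $\Gamma_c$. Their paths join up into $N$ disjoint \emph{tracks} from the inputs to the outputs. Call a track \emph{live} if it ends at an output $j$ with $b_j=1$. Condition on the track from the source being live, and let the active nodes be those on live tracks.

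\begin{lemma}\label{lem:network}
The distributions $\mu_{c,b}$ form a local extension of degree $2k$ on $N+1$ elements. For each node $w$ of $\Gamma_c$, the polynomial
\[
s_w=\begin{cases}
y_w(1-x_{jc})&\text{if $w$ is output $j$ of $\Gamma_c$},\\
y_w\prod_{w':\,w\to w'}(1-y_{w'})&\text{otherwise}
\end{cases}
\]
is a local identity of degree at most $3$.
\end{lemma}
\begin{proof}
An active node lies on a live track. So it either has an active out-neighbor in $\Gamma_c$ or is an output $j$ with $b_j=1$. This proves the second statement.

For the first, let $T$ be a set of at most $2k$ nodes of $\Gamma_c$. Some stage contains no node of $T$. Fix the bijections of all the other stages. Whatever they are, the overall bijection from inputs to outputs is uniform, so the source track is live with probability $|b|/N$. Conditioning on this event therefore leaves the fixed bijections uniformly distributed, for every $b\ne0$. Hence it is enough to show that, given these bijections, the probability that all of $T$ is active is a polynomial in $b$ of degree at most $|T|$.

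The fixed bijections determine which nodes of $T$ lie on tracks. If one does not, the probability is $0$. Otherwise, each node before the free stage is on a track with a known input, and each node after it is on a track with a known output. Let $U$ be the set of these inputs other than the source, and let $O$ be the set of these outputs. Given that the source track is live, the other live inputs form a uniform set of size $|b|-1$. The probability is thus
\[
\frac{\binom{|b|-1}{|U|}}{\binom{N-1}{|U|}}\prod_{j\in O}b_j,
\]
which has degree at most $|U|+|O|\le|T|$.
\end{proof}

\subsection{Transferring the Lower Bound to Other Graphs}
We now place $H_N$ inside a given graph. Austrin and Risse \cite{AR22} similarly embed hard instances in expanders to obtain lower bounds for perfect matching.

\begin{definition}
A \emph{$2$-embedding} of $H_N$ in $G$ assigns to each node $w$ a nonempty set $B_w\subseteq V(G)$ such that
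\begin{enumerate}
\item each $B_w$ induces a connected subgraph;
\item each vertex of $G$ is in at most two of the sets;
\item for each arc $w\to w'$, some vertex $e(w,w')\in B_w$ lies in $B_{w'}$ or has a neighbor in $B_{w'}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:embed}
Suppose that $G$ is connected and has a $2$-embedding of $H_N$. If $14d+6\le2k$, then the ordering principle on $G$ has no SOS proof of degree $d$. In particular, it requires degree $\Omega(\sqrt N)$.
\end{theorem}
\begin{proof}
Let $\pE$ be the functional given by Theorem \ref{thm:extension} and Lemma \ref{lem:network}. We map each configuration $(x,y)$ to an ordering of $V(G)$.

The \emph{level} of a node $w$ of $\Gamma_c$ is the pair consisting of $r_c$ and the length of the longest path in $\Gamma_c$ starting at $w$. Tuples are compared lexicographically. Fix an order on the out-neighbors of each node. Let $w^+$ be the first out-neighbor of $w$ if that one is active, and the last otherwise. By the definition of $s_w$,
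\begin{equation}\label{eq:descent}
\text{if $w$ is active and $s_w=0$, then $w^+$ is active and has a smaller level than $w$.}
\end{equation}
Fix a source $w_0$ and a vertex $v_0\in B_{w_0}$. The \emph{key} of $v\in V(G)$ is the least of the triples
\[
\big(\mathrm{level}(w),\ \mathrm{dist}_{G[B_w]}(v,e(w,w^+))\big)
\]
over the active nodes $w$ with $v\in B_w$. If there is no such node, the key is $(\infty,0,\mathrm{dist}_G(v,v_0))$. Order $V(G)$ by keys, breaking ties by a fixed order.

The comparison between two vertices $u$ and $v$ involves at most four nodes. It is determined by two $y$ variables for each of these nodes, and by at most six comparisons between the elements to which they belong. So there is a polynomial $\phi_{uv}(x,y)$ of degree at most $14$ that, on every configuration, is the indicator that $u$ is below $v$.

We claim that if $s_w=0$ for all $w$ with $v\in B_w$, then $v$ has a neighbor with a smaller key. If none of these $w$ is active, then $v\ne v_0$, and any neighbor closer to $v_0$ works. Otherwise, let $w$ attain the key of $v$. If $v\ne e(w,w^+)$, take a neighbor in $B_w$ that is closer to $e(w,w^+)$ in $G[B_w]$. If $v=e(w,w^+)$, then \eqref{eq:descent} and the choice of $w$ show that $v\notin B_{w^+}$. So $v$ has a neighbor in $B_{w^+}$, and this neighbor has a smaller key. This proves the claim.

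For a polynomial $f$ of degree at most $d$ in the order variables of $G$, set $\pE_G[f]=\pE[f(\phi)]$. Then $\pE_G[1]=1$. If $\deg g\le d/2$, then $\deg g(\phi)\le k$, so $\pE_G[g^2]\ge0$. Since $\phi$ maps configurations to orderings, part 1 of Theorem \ref{thm:extension} handles multiples of the order axioms.

It remains to consider a multiple $f$, of degree at most $d$, of the polynomial \eqref{eq:gop} for a vertex $v$. Each $s_w$ is Boolean on configurations. So by the claim,
\[
f(\phi)\prod_{w:\,v\in B_w}(1-s_w)
\]
vanishes on every configuration. Its degree is at most $14d+6\le2k$, so $\pE$ sends it to zero. When we expand the product, every term other than $f(\phi)$ is a multiple of a local identity. Part 2 of Theorem \ref{thm:extension} now gives $\pE[f(\phi)]=0$.
\end{proof}

To finish, we need two known results on graph minors.

\begin{theorem}[Krivelevich and Nenadov {\cite[Theorem 8.1]{Kri19}}; Chuzhoy and Nimavat \cite{CN19}]\label{thm:minor}
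For all $\alpha$ and $\Delta$ there is $\delta>0$ such that every $n$-vertex $\alpha$-expander of maximum degree at most $\Delta$ contains, as a minor, every graph with at most $\delta n/\log n$ vertices and edges.
\end{theorem}

\begin{theorem}[Chuzhoy and Tan \cite{CT21}]\label{thm:grid}
There is a constant $C$ such that for all $g\ge2$, every graph of treewidth at least $Cg^9(\log_2 g)^C$ contains the $g\times g$ grid as a minor.
\end{theorem}

\begin{proof}[Proof of parts 2 and 3 of Theorem \ref{thm:graphs}]
For part 2, Theorem \ref{thm:minor} shows that $G$ contains the underlying undirected graph of $H_N$ as a minor, for some power of two $N=\Omega((n/\log^2n)^{2/5})$. The branch sets form a $2$-embedding, so Theorem \ref{thm:embed} applies.

For part 3, Theorem \ref{thm:grid} gives a $g\times g$ grid minor with $g=t^{1/9-o(1)}$. Choose a power of two $N=g^{2/5-o(1)}$ such that $H_N$ has at most $g$ nodes. To the $i$th node, assign the union of the branch sets in row $i$ and column $i$. These sets are connected, any two of them intersect, and no vertex is in more than two. Theorem \ref{thm:embed} gives the bound $\Omega(\sqrt N)=t^{1/45-o(1)}$.
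\end{proof}

\begin{remark}\label{rem:conflict}
It is claimed in \cite{DGM20,DGGM} that Sherali--Adams refutes the ordering principle in rank $2$ when it is encoded with witness variables $S_{ij}\le x_{ij}$ and equalities $\sum_iS_{ij}=1$. A logarithmic rank bound for the binary encoding is deduced from this. The claim is incompatible with Theorem \ref{thm:graphs}: substituting for $S_{ij}$ the indicator that $i$ is the first neighbor of $j$ below $j$ would give constant degree SOS proofs on all bounded degree graphs.

The proof in the arXiv version of \cite{DGM20} passes to a symmetric feasible point, and observes that
\[
\pE[S_{ij}x_{ij}]+(n-2)\,\pE[S_{kj}x_{ij}]=\pE[x_{ij}]
\]
there. It then multiplies this relation by $S_{kj}$. That step is not valid. The relation comes from symmetry rather than from the axioms, and reweighting by $S_{kj}$ destroys the symmetry.
\end{remark}

\section{Conclusion}
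The SOS degree of the ordering principle on $n$ elements is twice the integer nearest to $\sqrt n$. The optimal refutation uses only polynomials in the rank of a single element. On bounded degree expanders the principle is polynomially easier, but it still requires degree $n^{\Omega(1)}$. We leave two questions open.
\begin{enumerate}
\item Is the SOS degree on bounded degree expanders $n^{1/3-o(1)}$? Our construction loses because each element has its own network of decoy paths.
\item Is the size/degree trade-off of Atserias and Hakoniemi \cite{AH19} tight, as asked in \cite{Pot20}? With $\ell=n-2$, the system in Theorem \ref{thm:boolean} has $V=\Theta(n^2)$ variables and degree $\Theta(V^{1/4})$, whereas a tight example would need degree about $V^{1/2}$.
\end{enumerate}

\appendix
\section{The Ordering Principle with Boolean Auxiliary Variables}\label{app:boolean}
The encoding from \cite[Appendix A]{Pot20} consists of the order axioms together with
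\[
z_{jt}^2=z_{jt}\quad(j\in[n],\ t\in[\ell]),\qquad r_j=1+\sum_{t=1}^{\ell}z_{jt}^2\quad(j\in[n]).
\]

\begin{proof}[Proof of Theorem \ref{thm:boolean}]
For the upper bound, replace $z_j^2$ by $\sum_tz_{jt}^2$ throughout \eqref{eq:refutation}. The first sum becomes $\sum_{j,t}(z_{jt}h(r_j))^2$, and the degree does not increase.

For the lower bound, let $k=\lfloor\sqrt{n/18}\rfloor$. There is no refutation of degree $0$, so assume $k\ge1$. Let $Y_c=\{z_{c1},\dots,z_{c\ell}\}$. For $b\ne0$, let $\mu_{c,b}$ be uniform on the assignments of weight $|b|-1$. Such assignments exist because $0\le|b|-1\le n-2\le\ell$. For $T\subseteq Y_c$,
\[
E_{\mu_{c,b}}\Big[\prod_{z\in T}z\Big]=\frac{\binom{|b|-1}{|T|}}{\binom{\ell}{|T|}},
\]
which is a polynomial in $b$ of degree $|T|$. So these distributions form a local extension of degree $2k$, and $r_c-1-\sum_tz_{ct}^2$ is a local identity. All the other equations hold on every configuration. Theorem \ref{thm:extension} therefore gives degree $2k$ pseudo-expectation values.
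\end{proof}

\end{document}
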